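\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wsf}{\mathsf{WSF}^{+}}

\begin{document}
\title{Random walks with local memory out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Greco, Levine and Li proved an invariance principle for martingale random walks with local memory whose environment starts in equilibrium. We treat environments that do not, for every irreducible nearest-neighbor martingale mechanism on $\Z^d$. For $d=2$ and \emph{every} initial environment, the walk is recurrent and scales to Brownian motion. For $d\geq3$ and almost every i.i.d.\ initial environment, it is transient and scales to Brownian motion. Neither result needs ellipticity. For elliptic martingale mechanisms and i.i.d.\ uniform environments, we also show that the environment seen by the walker converges to the spanning forest equilibrium if $d=2$, but not if $d\geq3$.
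\end{abstract}

\maketitle

\section{An environment not prepared for the walker}\label{s:intro}

Put a switch, set to horizontal or vertical, at every site of $\Z^2$. A walker flips the switch under its feet with probability $q$, and then moves by a fair coin toss along the axis that the switch indicates. This is the `H,V'-walk of Chan, Greco, Levine and Li~\cite{CGLL}. They proved that for $0<q<1$ it scales to Brownian motion if the switches are initially read off a uniform spanning tree. Chan~\cite{Cha} proved that it is recurrent for $q>\frac13$ if the switches are set by independent fair coins, and for $\frac25<q<\frac23$ however they are set. We will show that both conclusions hold for every $q>0$ and every initial setting.

The spanning tree appears in \cite{CGLL} because it gives a \emph{native} environment: as seen by the walker, its law does not change in time. This makes the ergodic theorem available. The authors of \cite{CGLL} asked for a scaling limit from other environments, in particular i.i.d.\ ones, and expected that any such result in dimension $d\ge 2$ would need substantially new methods. They also asked whether these walks are recurrent in the plane, and whether an i.i.d.\ environment converges to the native one \cite[\S8]{CGLL}. This paper answers the three questions for martingale walks on $\Z^d$.

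\subsection{Main results}

Let $\Ec:=\{\pm e_1,\ldots,\pm e_d\}$. A \emph{mechanism} is a stochastic matrix $p$ on $\Ec$, and an \emph{environment} is a map $\rho:\Z^d\to\Ec$, whose values are called \emph{rotors}. The \emph{random walk with local memory} (RWLM) starts at $X_0=0$ with $\rho_0=\rho$. At time $n$ it replaces the rotor at $X_n$ by a sample from $p(\rho_n(X_n),\cdot)$ and steps along the new rotor. We call $p$ a \emph{martingale mechanism} if each $p(e,\cdot)$ has mean zero.

Throughout, $p$ is irreducible, $\mu$ is its stationary distribution, and
\[\Gamma:=\sum_{e\in\Ec}\mu(e)\,ee^\top.\]
The walk \emph{scales to Brownian motion with diffusion matrix $\Sigma$} if $(n^{-1/2}X_{\lfloor nt\rfloor})_{t\geq0}$ converges weakly to that process in the Skorohod space $D_{\R^d}[0,\infty)$.

\begin{theorem}\label{t:clt}
Consider an RWLM on $\Z^d$ with an irreducible martingale mechanism.
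\begin{enumerate}
\item[(i)] If $d=2$, then for every initial environment the walk scales to Brownian motion with diffusion matrix $\Gamma$.
\item[(ii)] If $d\geq3$ and the initial rotors are i.i.d.\ with any law $\nu$, then for almost every initial environment the walk scales to Brownian motion. The diffusion matrix $\Sigma$ is diagonal and positive definite, and depends only on $p$ and $\nu$.
\end{enumerate}
\end{theorem}

The trace of $\Sigma$ is $1$. So $\Sigma=\frac1dI_d$ whenever the lattice symmetries preserving $p$ and $\nu$ act transitively on the axes. An example is the $\frac12$-rotor walk with uniform initial rotors, in which the new rotor is uniform among those perpendicular to the old one. This non-elliptic walk was singled out in \cite[\S8.2]{CGLL}.

We prove part (i) in \S\ref{s:plane}. Part (ii) takes up \S\ref{s:occupation}--\S\ref{s:high}. Its difficulty is that the initial rotors are never forgotten, and we know no formula for the stationary regime that they lead to. We obtain a stationary regime by compactness, and the main step is to prove that there is only one. When the first coordinate first reaches $h$, it has probability $1/(h+1)$ of climbing to $2h$ before it drops below $h$. If this climb takes place among unvisited sites, then its law does not depend on the regime. Since $\sum 1/h$ diverges, a second moment argument produces infinitely many such climbs, each lasting a fixed fraction of the elapsed time. The ergodic theorem then forces all regimes to have the same averages.

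Our second result is P\'olya's dichotomy for these walks.

\begin{theorem}\label{t:polya}
Consider an RWLM on $\Z^d$ with an irreducible martingale mechanism.
\begin{enumerate}
\item[(i)] If $d=2$, then for every initial environment the walk a.s.\ visits every site infinitely often.
\item[(ii)] If $d\geq3$ and the initial rotors are i.i.d., then $|X_n|=n^{1/2+o(1)}$ a.s. In particular, the walk is transient.
\end{enumerate}
\end{theorem}

Neither part follows from Theorem~\ref{t:clt}, since a scaling limit does not detect visits to a single site. We prove part (i) in \S\ref{s:recurrence} and part (ii) in \S\ref{s:high}.

Our third result concerns the \emph{scenery process} $\widehat\rho_n(x):=\rho_n(X_n+x)$. Let $\wsf$ be the native environment of \cite{CGLL}. It consists of the wired spanning forest with conductance $\mu(e)$ on edges parallel to $e$, oriented toward the origin, together with an independent rotor of law $\mu$ at the origin. A mechanism is \emph{elliptic} if all its entries are positive.

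\begin{theorem}\label{t:scenery}
Consider an RWLM on $\Z^d$ with an elliptic martingale mechanism.
\begin{enumerate}
\item[(i)] If $d=2$, then for every initial environment the law of $\widehat\rho_n$ converges weakly to $\wsf$.
\item[(ii)] If $d\geq3$ and the initial rotors are i.i.d.\ with a law of full support, then the law of $\widehat\rho_n$ does not converge to $\wsf$.
\end{enumerate}
\end{theorem}

Thus the convergence proposed in \cite[Problem~8.1]{CGLL} holds for planar martingale walks and fails in general. We prove part (i) in \S\ref{s:scenery} by an entropy argument, and the easier part (ii) in \S\ref{s:occupation}.

The proofs also apply to \emph{balanced cookie walks}. Here the $k$-th departure from $x$ has a prescribed mean zero law $\omega_{x,k}$ on $\Ec$.

\begin{corollary}\label{c:cookies}
Consider a balanced cookie walk on $\Z^d$.
\begin{enumerate}
\item[(i)] Let $d=2$, and write $\omega_{x,k}(e_1)=(1+\beta_{x,k})/4$. If $\sup_{x,n}|\sum_{k=1}^n\beta_{x,k}|<\infty$, then the walk is recurrent and scales to Brownian motion with diffusion matrix $\frac12I_2$.
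\item[(ii)] Let $d\geq3$. Suppose that the stacks $(\omega_{x,k})_{k\geq1}$ are i.i.d.\ in $x$, and that all $\omega_{x,k}(e)$ exceed a positive constant. Then for almost every $\omega$ the walk is transient and scales to Brownian motion with a deterministic positive definite diffusion matrix.
\end{enumerate}
\end{corollary}

\subsection{Other related work}

\subsubsection{} On $\Z$, walks with local memory are excited random walks with Markovian cookie stacks~\cite{KP}. Their scaling limit from a non-native environment can be a Brownian motion perturbed at its extrema~\cite{HLSH,KMP}. On $\Z^2$, Bou-Rabee and Peres~\cite{BP} proved that the rotor walk with i.i.d.\ uniform rotors is recurrent and explores a region of radius of order $n^{1/3}$. So the martingale hypothesis cannot simply be deleted from Theorem~\ref{t:clt}.

\subsubsection{} Balanced excited random walks~\cite{BKS} use one centered law at first visits and another at later visits. Their planar range was studied in \cite{AHR}, and the remaining cases of transience for $d\geq3$ were settled in \cite{PQ,QinB}. General self-interacting martingales can be recurrent for $d=3$~\cite{PPS}.

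Besides \cite{Cha}, the work closest to our planar results is that of Qin~\cite{QinA}. He proves recurrence in the setting of Corollary~\ref{c:cookies}(i) when $\sum_k\beta_{x,k}^+\leq A$ and $\sum_k\beta_{x,k}^-\leq B$ for all $x$, with $A+B<1+1/(2\pi+1)$. Our result removes the smallness condition. Like him, we combine a bound on the total effect of each site with a range bound $O(n/\log n)$, applied on pieces of the walk proportional to its distance from the origin. His range bound comes from an energy identity and assumes $AB<1$. Ours comes from a renormalization argument.

\subsubsection{} The invariance principle for balanced \emph{static} environments is due to Lawler~\cite{Law}; see \cite{BD} for the non-elliptic i.i.d.\ case. These proofs use discrete Aleksandrov--Bakelman--Pucci estimates (see also \cite{KT}), and Lemma~\ref{l:abp} is an estimate of that kind. For static environments, uniqueness of the stationary regime follows from its equivalence to the initial law. That argument is not available when the walker alters the environment. Our substitute combines regeneration in unvisited half-spaces, familiar for ballistic walks~\cite{SZ}, with points of increase of simple random walk~\cite{Per}.

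\subsection{Outline}
In \S\ref{s:rules} we set up a framework containing both RWLMs and cookie walks. The planar scaling limit, recurrence and convergence of the scenery are proved in \S\ref{s:plane}, \S\ref{s:recurrence} and \S\ref{s:scenery}. For $d\geq3$, we prove occupation estimates in \S\ref{s:occupation}, uniqueness of the stationary regime in \S\ref{s:unique}, and the scaling limit and transience in \S\ref{s:high}. These three sections rely only on \S\ref{s:rules}. Open questions are collected in \S\ref{s:end}.

\section{Walks driven by a local rule}\label{s:rules}

\begin{definition}[Local rule]
A \emph{local rule} consists of a countable set $S$ of \emph{states}, a law $p(s,\cdot)$ on $\Ec$ for each $s\in S$, and an update map $(s,e)\mapsto se$ from $S\times\Ec$ to $S$. Given $X_0\in\Z^d$ and an \emph{environment} $\eta_0:\Z^d\to S$, the walk evolves as follows. At time $t$, sample $V_t$ from $p(\eta_t(X_t),\cdot)$, set
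\[X_{t+1}:=X_t+V_t,\qquad \eta_{t+1}(X_t):=\eta_t(X_t)V_t,\]
and leave all other states unchanged.
\end{definition}

We write $\Pb_{x,\eta}$ for the law of the walk started from $(x,\eta)$, and $\Pb_\eta$ when $x=0$. Let $\Fc_t:=\sigma(V_0,\ldots,V_{t-1})$ and
\[R_n:=\{X_0,\ldots,X_{n-1}\},\qquad N^i_n:=\#\{0\le t<n: V_t=\pm e_i\}.\]
The open Euclidean ball of radius $r$ about the origin is $B(r)$. Positive constants $c,C$ depend only on $d$ and the rule, and may change from line to line. By the strong Markov property, an estimate that is uniform in the environment also holds conditionally after a stopping time. We use this without comment.

We always assume the martingale condition
\begin{equation}\label{Mtgl}
p(s,e)=p(s,-e)\qquad\text{for all }s\in S,\ e\in\Ec.\tag{Mtgl}
\end{equation}
For $d=2$ we assume that the rule has a \emph{bounded corrector}: there are $\gamma_1,\gamma_2>0$ with sum $1$, and bounded functions $g_1,g_2$ on $S$, such that
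\begin{equation}\label{Cor}
g_i(s)-\sum_{e\in\Ec}p(s,e)\,g_i(se)=2p(s,e_i)-\gamma_i\qquad\text{for all }s,i.\tag{Cor}
\end{equation}
For $d\geq3$ we assume instead that there are $K$ and $c>0$ such that, for all $s$ and $i$,
\begin{equation}\label{Irr}
\Pb[\text{one of the next $K$ exits from a site in state $s$ is }\pm e_i]\geq c.\tag{Irr}
\end{equation}
Here the exits are generated by applying the rule repeatedly at that site.

\begin{example}[RWLM]\label{x:rwlm}
For an irreducible martingale mechanism, take $S=\Ec$ and $se=e$. Then \eqref{Mtgl} and \eqref{Irr} hold. With $\gamma_i=2\mu(e_i)$, the right side of \eqref{Cor} has $\mu$-mean zero, so \eqref{Cor} has a solution. Note that $\Gamma=\diag(\gamma_i)$.

To average over i.i.d.\ rotors of law $\nu$, add a state $*$ with $p(*,\cdot)=\nu p$ and $*e=e$. The averaged walk is the walk started with every site in state $*$. It still satisfies \eqref{Mtgl} and \eqref{Irr}.
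\end{example}

\begin{example}[Cookies]\label{x:cookies}
For fixed cookies, let the state $(x,k)$ record that $x$ has been left $k$ times. In Corollary~\ref{c:cookies}(i), condition \eqref{Cor} holds with $\gamma_i=\frac12$ and $g_2(x,k)=-g_1(x,k)=\frac12\sum_{j\leq k}\beta_{x,j}$.

To average over i.i.d.\ stacks, let $S$ be the set of finite words in $\Ec$, and let $*$ be the empty word. Let $p(s,\cdot)$ be the conditional law of the next exit from a site, given that its exits so far spell $s$. In Corollary~\ref{c:cookies}(ii) this rule satisfies \eqref{Mtgl} and \eqref{Irr}.
\end{example}

By \eqref{Mtgl}, both $X_t$ and $X_tX_t^\top-\diag(N^i_t)$ are martingales, and hence so is $|X_t|^2-t$. So the expected exit time from a ball of radius $r$ is at most $(r+1)^2$. The inequalities of Doob and Azuma give
\begin{equation}\label{e:max}
\Pb_\eta\Big[\max_{t\leq n}|X_t|\geq r\Big]\leq\min\big\{n/r^2,\ 2d\,e^{-r^2/(2dn)}\big\}.
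\end{equation}

\begin{lemma}\label{l:clt}
If $N^i_n/n\to\sigma_i$ in $\Pb_\eta$-probability for constants $\sigma_1,\ldots,\sigma_d$, then the walk scales to Brownian motion with diffusion matrix $\diag(\sigma_i)$.
\end{lemma}

\begin{proof}
By the martingale CLT \cite[Theorem~3]{RAS}, a martingale with bounded increments $V_t$ scales to Brownian motion with diffusion matrix $\Sigma$ if $\frac1n\sum_{t<n}\Eb[V_tV_t^\top\mid\Fc_t]\to\Sigma$ in probability. Here the sum differs from $\diag(N^i_n)$ by a martingale with bounded increments.
\end{proof}

\begin{lemma}[Confinement]\label{l:confine}
For every $\eta$, every $n$ and every integer $\ell\geq2$,
\[\Pb_\eta\big[\,|X_t|_\infty<\ell\text{ for all }t\leq n\,\big]\geq e^{-2n/\ell^2}.\]
\end{lemma}

\begin{proof}
Let $\phi(x):=\prod_i\cos\frac{\pi x_i}{2\ell}$ and $\lambda:=\cos\frac{\pi}{2\ell}\geq e^{-2/\ell^2}$. For each $i$ we have $\phi(x+e_i)+\phi(x-e_i)=2\lambda\phi(x)$, so $\lambda^{-t}\phi(X_t)$ is a martingale. Stop it when $|X_t|_\infty=\ell$, where it vanishes, and use $\phi\leq1$.
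\end{proof}

\section{Functional CLT in the plane}\label{s:plane}

In this section and the next, $d=2$ and the rule satisfies \eqref{Mtgl} and \eqref{Cor}. Set
\[\Rb(n):=\sup_\eta\Eb_\eta|R_n|,\qquad\delta(n):=\Rb(n)/n.\]
The function $\Rb$ is nondecreasing and subadditive. Hence $\delta(n)$ converges to $\inf_m\delta(m)$, and
\begin{equation}\label{e:sub}
\delta(n)\leq2\delta(m)\qquad(n\geq m).
\end{equation}
The next lemma is a qualitative form of \cite[Theorem~4.2]{AHR}. We include a short proof.

\begin{lemma}\label{l:sublinear}
We have $\delta(n)\to0$.
\end{lemma}

\begin{proof}
Suppose that the limit is $\beta>0$. Cut $n=km$ steps into $k$ blocks of length $m$, and bound $|R_n|$ by the sum of the ranges of the blocks. Centering each term at its conditional mean gives $|R_n|\leq n\delta(m)+Z$, where $\Eb|Z|\leq m\sqrt k$.

By Lemma~\ref{l:confine} with $\ell=\lfloor\sqrt{\beta n/8}\rfloor$, the event $\{|R_n|\leq\beta n/2\}$ has probability at least $e^{-17/\beta}$ for large $n$. Use the first bound off this event. Since $\delta(m)\geq\beta$, we get
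\[\delta(km)\leq\delta(m)-\tfrac\beta2e^{-17/\beta}+k^{-1/2}.\]
Letting $k\to\infty$ and then $m\to\infty$ gives a contradiction.
\end{proof}

Here is Theorem~\ref{t:clt}(i) for general rules.

\begin{theorem}\label{t:clt2}
Let $d=2$, and assume \eqref{Mtgl} and \eqref{Cor}. For every initial environment, the walk scales to Brownian motion with diffusion matrix $\diag(\gamma_1,\gamma_2)$.
\end{theorem}

\begin{proof}
By \eqref{Cor}, the process
\[N^i_n-\gamma_in+\sum_{x\in R_n}\big(g_i(\eta_n(x))-g_i(\eta_0(x))\big)\]
is a martingale with bounded increments. Hence $\Eb_\eta|N^i_n-\gamma_in|\leq C\sqrt n+C\Rb(n)=o(n)$, and Lemma~\ref{l:clt} applies.
\end{proof}

\section{Recurrence in the plane}\label{s:recurrence}

In this section we prove the following general form of Theorem~\ref{t:polya}(i). Together with Theorem~\ref{t:clt2} and Example~\ref{x:cookies}, it gives Corollary~\ref{c:cookies}(i).

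\begin{theorem}\label{t:rec}
Let $d=2$, and assume \eqref{Mtgl} and \eqref{Cor}. For every initial environment, the walk a.s.\ visits every site infinitely often.
\end{theorem}

\subsection{A submartingale}
For $f:\Z^2\to\R$, put
\begin{gather*}
\Delta_if(x):=\tfrac12\big(f(x+e_i)+f(x-e_i)\big)-f(x),\\
Lf:=\sum_i\gamma_i\Delta_if,\qquad w^f_x(s):=\sum_ig_i(s)\Delta_if(x).
\end{gather*}
A step from a site $x$ in state $s$ changes $f$ by $\sum_i2p(s,e_i)\Delta_if(x)$ on average. So by \eqref{Cor},
\begin{equation}\label{e:mart}
f(X_t)-\sum_{u<t}Lf(X_u)+\sum_{x\in R_t}\big(w^f_x(\eta_t(x))-w^f_x(\eta_0(x))\big)\quad\text{is a martingale.}
\end{equation}
Such weights on the rotors go back to Holroyd and Propp~\cite{HP}, and were used for the `H,V'-walk in \cite{Cha}.

Let $a$ be the potential kernel of the random walk with generator $L$. Then $La=0$ off the origin. By \cite[Theorem~4.4.4]{LL}, there are constants $\kappa>0$ and $\kappa'$ such that
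\[a(x)=\tfrac\kappa2\log\big(x_1^2/\gamma_1+x_2^2/\gamma_2\big)+\kappa'+O(|x|^{-2}).\]
In particular,
\begin{equation}\label{e:a}
|a(x)-\kappa\log(1+|x|)|\leq C,\qquad|\Delta_ia(x)|\leq C(1+|x|)^{-2},
\end{equation}
and $\sum_{e\in\Ec}(a(x+e)-a(x))^2$ is comparable to $|x|^{-2}$ for large $|x|$. For a parameter $b\geq0$, define
\[Y_t:=a(X_t)+\sum_{|y|<b}w^a_y(\eta_t(y)).\]
A \emph{leg} from $x$ is the walk started at $x$ and run until time
\[\zeta:=|x|^2\wedge\min\{t:|X_t-x|\geq|x|/2\}.\]
For large $|x|$, a leg stays in the annulus $|x|/3\leq|y|\leq2|x|$.

\begin{lemma}\label{l:leg}
There are constants $m_0,C_0$ with the following property. If $|x|^2\geq m\geq m_0$ and $C_0\delta(m)\leq\theta\leq1$, then for all $b$ and $\eta$,
\[\Eb_{x,\eta}\,e^{-\theta Y_\zeta}\geq e^{-\theta Y_0}.\]
\end{lemma}

\begin{proof}
Write $n:=|x|^2$ and $\delta:=\delta(m)$. Then $|R_\zeta|\leq n$, and $\Eb|R_\zeta|\leq2\delta n$ by \eqref{e:sub}. Also $\zeta+|X_\zeta-x|^2\geq n/4$, and the two summands have equal means, so $\Eb\zeta\geq n/8$.

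Let $A:=a(X_\zeta)-a(x)$, so that $|A|\leq C$. Stopping \eqref{e:mart} at $\zeta$ with $f=a$ gives $|\Eb A|\leq C\delta$. For $f=(a-a(x))^2$ we have
\[\Delta_if(y)=2(a(y)-a(x))\Delta_ia(y)+\tfrac12\sum_\pm\big(a(y\pm e_i)-a(y)\big)^2.\]
Thus $|\Delta_if|\leq C/n$ and $Lf\geq c/n$ along the leg, and \eqref{e:mart} gives $\Eb A^2\geq c-C\delta$.

The increment $Z:=Y_\zeta-Y_0$ differs from $A$ by at most $C|R_\zeta|/n$. By Lemma~\ref{l:sublinear}, for large $m_0$ it follows that $|Z|\leq C$, $|\Eb Z|\leq C\delta$ and $\Eb Z^2\geq c$. Hence $\Eb e^{-\theta Z}\geq1-C\theta\delta+c\theta^2$, which is at least $1$ if $C_0$ is large.
\end{proof}

\subsection{A sharper bound on the range}
We now improve Lemma~\ref{l:sublinear}. If $\delta(m)$ is small, then Lemma~\ref{l:leg} brings the walk back to a ball of radius about $\sqrt m$ so often that the ball runs out of new sites. This lowers $\delta$ at a larger scale.

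In the next two lemmas $m$ is sufficiently large, and
\[\delta:=\delta(m),\qquad\ell:=\sqrt m,\qquad J:=\lceil200/\delta\rceil,\qquad M:=\lceil e^{3/\delta}\rceil.\]

\begin{lemma}\label{l:returns}
For every $x\in B(4\ell)$ and every $\eta$,
\[\Pb_{x,\eta}\big[\#\{0\le j<M:X_{jm}\in B(4\ell)\}\geq J\big]\geq c.\]
\end{lemma}

\begin{proof}
Let $r:=\ell e^{1/\delta}$. From a point of $B(4\ell)\setminus B(\ell)$, run successive legs until one ends in $B(\ell)$ or outside $B(r)$. Let $u$ be the probability of the second outcome. Take $b=0$ and $\theta=C_0\delta$ in Lemma~\ref{l:leg}. Optional stopping and \eqref{e:a} give
\[e^{-C\theta}\leq e^{C\theta}\big(1-u+ue^{-\kappa C_0}\big),\]
so $u\leq C\delta$. Therefore, from any point of $B(4\ell)$, the walk is in $B(\ell)$ before it leaves $B(2r)$ with probability at least $1-C\delta$.

Start a \emph{trial} whenever the walk is in $B(\ell)$ and no trial is running. The trial ends after $m$ steps, or earlier if the walk has moved a distance $2\ell$. It \emph{succeeds} if it lasts $m$ steps. A trial stays in $B(4\ell)$, and succeeds with conditional probability at least $\frac34$ by \eqref{e:max}. Successful trials occupy disjoint intervals $[t,t+m)$, each containing a multiple of $m$.

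With probability at least $(1-C\delta)^{2J}\geq c$, the walk completes $2J$ trials before leaving $B(2r)$. The probability that $2J$ trials occur and fewer than $J$ of them succeed is at most $e^{-cJ}$. The probability of staying in $B(2r)$ for $Mm$ steps is at most $(2r+1)^2/(Mm)\leq9e^{-1/\delta}$. The last two bounds tend to $0$ as $m\to\infty$, which proves the lemma.
\end{proof}

\begin{lemma}\label{l:contract}
We have $\delta(4Mm)\leq(1-c)\,\delta(m)$.
\end{lemma}

\begin{proof}
Fix $\eta$, and let $n:=4Mm$. For $0\leq j<4M$, let $F_j:=R_{(j+1)m}\setminus R_{jm}$ be the set of sites discovered in block $j$. Define its \emph{deficit} by
\[D_j:=\delta m-\Eb\big[|F_j|\mid\Fc_{jm}\big]\geq0.\]
Then $\Eb|R_n|=\delta n-\sum_j\Eb D_j$.

Let $H_j:=|F_j\cap(X_{jm}+B(2\ell))|$. The other sites of $F_j$ are found only after the walk has moved a distance $2\ell$ within the block. This has conditional probability at most $\frac14$, so
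\begin{equation}\label{e:far}
\Eb\big[|F_j|-H_j\mid\Fc_{jm}\big]\leq\delta m/4.
\end{equation}
Also $\Eb[H_j^2\mid\Fc_{jm}]\leq2(\delta m)^2$. To see this, count pairs of sites of $F_j$ and apply the Markov property when the first site of a pair is discovered.

For $z\in\lfloor\ell\rfloor\Z^2$, let $I_z:=\{j<4M:X_{jm}\in z+B(4\ell)\}$. Each $j$ belongs to at least one and at most $C$ of these sets. Since the $F_j$ are disjoint,
\begin{equation}\label{e:room}
\sum_{j\in I_z}H_j\leq|B(6\ell)\cap\Z^2|\leq145m.
\end{equation}
Call $z$ \emph{early} if $I_z$ contains an index below $3M$, and let $\Lambda$ be the expected number of early points. The last $M$ blocks contribute at most $\delta n/4$ to $\Eb|R_n|$. Applying \eqref{e:far} and \eqref{e:room} to the other blocks gives
\begin{equation}\label{e:first}
\Eb|R_n|\leq\delta n/2+145m\Lambda.
\end{equation}

Now fix $z$, and condition on the walk up to time $m\min I_z$, on the event that $z$ is early. Let $I'$ consist of the first $J$ elements of $I_z$, or all of them if there are fewer. By Lemma~\ref{l:returns}, $|I'|=J$ with probability at least $c$. Since $\{j\in I'\}\in\Fc_{jm}$, the sum
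\[Z:=\sum_{j\in I'}\big(\Eb[H_j\mid\Fc_{jm}]-H_j\big)\]
has orthogonal terms, so $\Eb|Z|\leq\sqrt{2J}\,\delta m\leq C\sqrt\delta\,m$. When $|I'|=J$, the bounds \eqref{e:far} and \eqref{e:room} give
\[\sum_{j\in I'}D_j\geq\tfrac34J\delta m-145m-Z\geq m-|Z|.\]
Deficits are nonnegative, so $\sum_{j\in I_z}D_j$ has conditional mean at least $cm-C\sqrt\delta\,m\geq cm/2$. Summing over $z$ yields
\begin{equation}\label{e:second}
\Eb|R_n|\leq\delta n-cm\Lambda.
\end{equation}
A convex combination of \eqref{e:first} and \eqref{e:second} eliminates $\Lambda$ and proves the lemma.
\end{proof}

\begin{proposition}\label{p:range}
For all $n\geq2$, we have $\delta(n)\leq C/\log n$.
\end{proposition}

\begin{proof}
Iterating Lemma~\ref{l:contract} gives $m_1<m_2<\cdots$ with $\delta(m_{k+1})\leq(1-c)\delta(m_k)$ and $\log(m_{k+1}/m_k)\leq C/\delta(m_k)$. Summing a geometric series, we get $\log m_{k+1}\leq C/\delta(m_k)$. For $m_k\leq n<m_{k+1}$, the bound \eqref{e:sub} gives $\delta(n)\leq2\delta(m_k)\leq C/\log n$.
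\end{proof}

\subsection{Proof of Theorem~\ref{t:rec}}
It suffices to prove that
\begin{equation}\label{e:hit}
\Pb_{x,\eta}[X_t=0\text{ for some }t]\geq c\qquad\text{for all }x,\eta.
\end{equation}
Indeed, L\'evy's zero-one law then shows that the origin is a.s.\ visited after every given time. By translation, the same holds for every site.

Let $b\geq1+|x|$ be a large integer, and let $\theta:=C_1/\log b$. By Proposition~\ref{p:range}, we can choose $C_1$ independently of $b$ so that $C_0\delta(b^2)\leq\theta\leq1$. By \eqref{e:a}, we have $|Y_t-\kappa\log(1+|X_t|)|\leq C\log b$. Hence, with $C_2$ independent of $b$,
\begin{equation}\label{e:W}
C_2^{-1}(1+|X_t|)^{-\kappa\theta}\leq e^{-\theta Y_t}\leq C_2(1+|X_t|)^{-\kappa\theta}.
\end{equation}

Run the walk in stages. A stage that starts outside $B(b)$ is one leg. A stage that starts in $B(b)\setminus\{0\}$ lasts until the walk leaves this set, and during it $Y_t$ is a bounded martingale by \eqref{e:mart}. By Lemma~\ref{l:leg} and Jensen's inequality, $e^{-\theta Y}$ observed at the ends of the stages is a bounded submartingale.

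Fix $A>1$, and stop when a stage ends at the origin or outside $B(b^A)$. This happens a.s., because the walk leaves every ball. By \eqref{e:W},
\[C_2^{-1}e^{-\kappa C_1}\leq C_2\,\Pb_{x,\eta}[X_t=0\text{ for some }t]+C_2e^{-\kappa C_1A}.\]
Letting $A\to\infty$ proves \eqref{e:hit}.\qed

\section{Convergence to the native environment}\label{s:scenery}

In this section we prove Theorem~\ref{t:scenery}(i). So $d=2$, and $p$ is an elliptic martingale mechanism. Let $P$ be the transition kernel of the scenery process. Let $P_0$ be the corresponding kernel for the memoryless mechanism, all of whose rows equal $\mu$. We use one fact about the spanning forest: $\wsf$ is stationary for $P_0$, by \cite[Theorem~1.1 and \S5]{CGLL}.

Let $\pi_t$ be the law of $\widehat\rho_t$, and let $\|\cdot\|$ denote total variation distance. We will show that
\[b_t:=\|\pi_tP-\pi_tP_0\|\]
tends to zero. The reason is that resampling a rotor that is out of equilibrium produces entropy, while the visited sites can store only $o(n)$ of it.

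\begin{lemma}\label{l:entropy}
There is a sequence $\epsilon_n\to0$ such that $\frac1n\sum_{t=u}^{u+n-1}b_t\leq\epsilon_n$ for all $u\geq0$.
\end{lemma}

\begin{proof}
By the Markov property and convexity, it suffices to treat $u=0$, with a bound uniform over deterministic initial environments $\rho$. Let $H$ denote Shannon entropy. For a random pair $(X,\rho')$ taking finitely many values, each with $\rho'=\rho$ off a finite set, put
\[\Phi(X,\rho'):=H(X,\rho')+\Eb\sum_{y}\log\frac{\mu(\rho'(y))}{\mu(\rho(y))}.\]
Then $\Phi(X_0,\rho_0)=0$. There are at most $C^k$ connected sets of $k$ sites containing the origin. So, given $|R_n|=k$, the pair $(X_n,\rho_n)$ has at most $C^k$ possible values. Therefore
\begin{equation}\label{e:store}
\Phi(X_n,\rho_n)\leq\log n+C\Rb(n).
\end{equation}

We split each step into the update and the move. Let $\lambda_t$ be the conditional law of $\rho_t(X_t)$ given $X_t$ and all the other rotors at time $t$. Writing $\KL$ for relative entropy, the chain rule gives
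\begin{equation}\label{e:gain}
\begin{split}
\Phi(X_t,\rho_{t+1})-\Phi(X_t,\rho_t)&=\Eb\big[\KL(\lambda_t\|\mu)-\KL(\lambda_tp\|\mu)\big]\\
&\geq c\,\Eb\KL(\lambda_t\|\mu).
\end{split}
\end{equation}
For the inequality, use ellipticity to write $p(e,\cdot)=c\mu+(1-c)p'(e,\cdot)$ with $p'$ stochastic. Then $\mu p'=\mu$, and relative entropy is convex and does not increase under $p'$.

The move lowers $\Phi$ by $H(X_t\mid X_{t+1},\rho_{t+1})$. Suppose that $X_{t+1}\in R_{t+1}$, and follow the rotors of $\rho_{t+1}$ from $X_{t+1}$. The last exit times of the sites encountered increase strictly until we reach $X_t$. So $X_t$ can be recovered as the predecessor of $X_{t+1}$ on a cycle of rotors. By Fano's inequality, the loss is at most $C\sqrt{u_t}$, where $u_t:=\Pb[X_{t+1}\notin R_{t+1}]$.

Since $\sum_{t<n}u_t\leq\Rb(n)$, the first $n$ moves lose at most $Cn\sqrt{\delta(n)}$ in total. Together with \eqref{e:store} and \eqref{e:gain}, this gives
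\[\frac1n\sum_{t<n}\Eb\KL(\lambda_t\|\mu)\leq C\sqrt{\delta(n)}+\frac{C\log n}{n}\longrightarrow0.\]
Finally, $b_t\leq\Eb\|\lambda_tp-\mu\|\leq(\Eb\KL(\lambda_t\|\mu))^{1/2}$ by Pinsker's inequality. The lemma follows from Cauchy--Schwarz.
\end{proof}

To remove the time average, we use a version of Ornstein's coupling.

\begin{lemma}\label{l:smooth}
We have $\|\pi_{t+2}-\pi_t\|\to0$.
\end{lemma}

\begin{proof}
Let $U$ be the deterministic kernel produced by the two steps $e_1,-e_1$. Then $U^2=U$. By ellipticity, $P^2=\alpha U+(1-\alpha)U'$ for some $\alpha\in(0,1)$ and some kernel $U'$. Thus $P^{2k}$ is the expected product of the first $k$ letters of an i.i.d.\ word in $U,U'$.

Couple two such words so that they differ only in the lengths of their runs of $U$'s, which are i.i.d.\ geometric. Choose these lengths independently in the two words until the partial sum in the second word exceeds that in the first by exactly one. Afterwards choose them equal. This time is a.s.\ finite, because the difference of the partial sums is an irreducible mean zero random walk on $\Z$.

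For all large $k$, the first $k$ letters of the first word and the first $k+1$ letters of the second have the same product. This proves the claim for even $t$. Applying $P$ proves it for odd $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:scenery}(i)]
Lemma~\ref{l:smooth} gives $b_{t+2}-b_t\to0$. So Lemma~\ref{l:entropy} gives $\limsup_tb_t\leq2\epsilon_{2n}$ for every $n$, and hence $b_t\to0$. By telescoping, $\|\pi_{t+k}-\pi_tP_0^k\|\to0$ for each fixed $k$.

Under $P_0$ the steps are i.i.d.\ with the symmetric law $\mu$, whatever the environment. Fix a finite set $A\subset\Z^2$. By time reversal and recurrence of this random walk, the event $X_k+A\subseteq R_k$ has probability tending to $1$ as $k\to\infty$. On this event, the scenery on $A$ at time $k$ is determined by the steps alone. Hence the marginals on $A$ of $\pi_tP_0^k$ and of $\wsf P_0^k=\wsf$ approach each other as $k\to\infty$, uniformly in $t$. Let $t\to\infty$ and then $k\to\infty$.
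\end{proof}

\section{Occupation estimates in higher dimensions}\label{s:occupation}

From now on $d\geq3$, and the rule satisfies \eqref{Mtgl} and \eqref{Irr}. In this section we show that the walk is rarely close to its distant past. All estimates are uniform in the initial environment.

\begin{lemma}\label{l:elliptic}
There is a constant $m$ such that $\Eb_\eta N^i_n\geq cn$ for all $n\geq m$ and all $i$.
\end{lemma}

\begin{proof}
Sample in advance the whole sequence of exits from each site, independently for different sites. Let $T_x$ be the number of exits from $x$ before its first exit along axis $i$. By \eqref{Irr}, $\Eb e^{\lambda T_x}\leq C$ for a constant $\lambda>0$. Fix $\ell\geq2$ with $2/\ell^2<\lambda$, and let $Q:=\{x\in\Z^d:|x|_\infty<\ell\}$.

If the walk stays in $Q$ for $m$ steps and $N^i_m=0$, then $\sum_{x\in Q}T_x\geq m$. By Lemma~\ref{l:confine},
\[\Pb_\eta[N^i_m\geq1]\geq e^{-2m/\ell^2}-C^{|Q|}e^{-\lambda m}.\]
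Fix $m$ for which this is positive, and sum over blocks of length $m$.
\end{proof}

For a unit vector $v$ and $n\geq m$, the variable $v\cdot X_n$ has mean zero and variance at least $cn$. Its fourth moment is at most $Cn^2$ by \eqref{e:max}. H\"older's inequality gives
\begin{equation}\label{e:spread}
\Eb_\eta(v\cdot X_n)^+\geq c_1\sqrt n.
\end{equation}

\begin{lemma}\label{l:abp}
For every finite $A\subset\R^d$, every $r\geq1$ and every $n$,
\[\Eb_\eta\#\{0\le t<n:\operatorname{dist}(X_t,A)\leq r\}\leq Cr\sqrt n\,|A|^{1/d}.\]
\end{lemma}

\begin{proof}
We may assume that $A$ is nonempty. We first build a convex function with a corner at each point of $A$. List every point of $A$ twice, as $a_1,\ldots,a_{2|A|}$. Choose $2|A|$ distinct vectors $v_j\in\Z^d$ of length at most $C|A|^{1/d}$, and order them so as to maximize $\sum_ja_j\cdot v_j$. The pairs $(a_j,v_j)$ are then cyclically monotone. By Rockafellar's theorem \cite[Theorem~24.8]{Roc}, there is a convex function $\psi$ having $v_j$ as a subgradient at $a_j$ for every $j$. Replace $\psi$ by the maximum of the corresponding supporting affine functions. Then $\psi$ is $C|A|^{1/d}$-Lipschitz on $\R^d$, and at each point of $A$ it has two subgradients at distance at least $1$.

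Choose an integer $k$ with $m\leq k\leq Cr^2$ and $c_1\sqrt k\geq2r$. Suppose that $|X_t-a|\leq r$ with $a\in A$. Take a subgradient $u$ at $X_t$, and a subgradient $v$ at $a$ with $|v-u|\geq\frac12$. For every $y$,
\[\psi(y)\geq\psi(a)+v\cdot(y-a)\geq\psi(X_t)+u\cdot(a-X_t)+v\cdot(y-a).\]
Combined with the subgradient inequality at $X_t$, this gives
\[\psi(y)-\psi(X_t)-u\cdot(y-X_t)\geq\big((v-u)\cdot(y-a)\big)^+.\]
Put $y=X_{t+k}$ and use \eqref{e:spread} to get $\Eb[\psi(X_{t+k})-\psi(X_t)\mid\Fc_t]\geq r/2$. At all other times this conditional mean is nonnegative, by convexity. So $r/2$ times the expectation in the lemma is at most
\[\sum_{t<n}\Eb[\psi(X_{t+k})-\psi(X_t)]=\sum_{t<k}\Eb[\psi(X_{t+n})-\psi(X_t)]\leq Cr^2|A|^{1/d}\sqrt n.\qedhere\]
\end{proof}

\begin{lemma}\label{l:past}
For all $z\in\Z^d$, $r\geq1$, and integers $k\geq r^2$ and $n\geq1$,
\[\frac1n\sum_{t<n}\Pb_\eta\big[\,|X_t+z-X_u|\leq r\text{ for some }0\leq u\leq t-k\,\big]\leq C\Big(\frac{r^2}k\Big)^{1/6}.\]
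\end{lemma}

\begin{proof}
Fix $\ell\in\{k,2k,4k,\ldots\}$ with $\ell\leq n$, and consider only lags $t-u\in[\ell,2\ell)$. If $t\in[j\ell,(j+1)\ell)$, then $(j-2)\ell<u<j\ell$.

Along this earlier stretch of the path, mark the initial point, and mark a new point each time the walk reaches distance $r$ from the last mark. The set $A$ of marks is $\Fc_{j\ell}$-measurable, and the stretch lies within distance $r$ of $A$. By optional stopping, the squared distances between successive marks have expected sum at most $2\ell$. Hence $\Eb|A|\leq1+2\ell/r^2\leq3\ell/r^2$.

Apply Lemma~\ref{l:abp} at time $j\ell$, to the set $A-z$ and the radius $2r$. By Jensen's inequality and $d\geq3$, the block $[j\ell,(j+1)\ell)$ contributes at most
\[Cr\sqrt\ell\,(\ell/r^2)^{1/3}=C\ell\,(r^2/\ell)^{1/6}.\]
Sum over the at most $2n/\ell$ blocks, and then over $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:scenery}(ii)]
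Take $r=1$ and $k$ so large that the bound in Lemma~\ref{l:past} is at most $\frac12$. Fix $z$ with $|z|>k+1$. On average over $t<n$, both $X_t+z$ and $X_t+z+e_1$ are unvisited at time $t$ with probability at least $\frac12$. Given the trajectory up to time $t$, unvisited rotors are still i.i.d.\ with law $\nu$. So the time-averaged probability that $\widehat\rho_t(z)=e_1$ and $\widehat\rho_t(z+e_1)=-e_1$ is at least $\nu(e_1)\nu(-e_1)/2$. This event has probability zero under $\wsf$, which has no oriented cycle avoiding the origin.
\end{proof}

\section{A unique stationary regime}\label{s:unique}

Fix a state $*\in S$, which we call \emph{blank}. Write $\Pb_*$ for the law of the walk when all sites are initially blank.

A two-sided sequence of steps $(V_t)_{t\in\Z}$ defines a path with $X_0=0$ and $X_{t+1}=X_t+V_t$. Suppose that this path leaves $x$ finitely many times before time $t$, by the steps $v_1,\ldots,v_k$ in that order. Then we set $\eta_t(x):=*v_1\cdots v_k$.

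\begin{definition}[Stationary regime]
A \emph{stationary regime} is a shift-invariant law $\Qb$ on $\Ec^\Z$ under which the origin is a.s.\ visited finitely often before time $0$, and
\begin{equation}\label{e:regime}
\Qb[V_0=e\mid V_t,\ t<0]=p(\eta_0(0),e)\qquad(e\in\Ec).
\end{equation}
\end{definition}

By shift invariance, $\eta_0$ is then a.s.\ defined at every site, and the future has law $\Pb_{\eta_0}$ given the past. Apply Lemma~\ref{l:past} with $z=0$, use stationarity, and let $n\to\infty$. This gives
\begin{equation}\label{e:oldpast}
\Qb\big[\,|X_t|\leq r\text{ for some }t\leq-k\,\big]\leq C(r^2/k)^{1/6}\qquad(k\geq r^2\geq1).
\end{equation}

\begin{proposition}\label{p:unique}
There is at most one stationary regime.
\end{proposition}

\begin{proof}
Every invariant event agrees a.s.\ with an event determined by the past. So \eqref{e:regime} survives conditioning on the invariant $\sigma$-algebra, and almost every ergodic component of a stationary regime is again one. It therefore suffices to rule out two distinct ergodic regimes $\Qb,\Qb'$.

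Given two such regimes, choose $k$ and $f:\Ec^k\to\R$ such that $f(V_0,\ldots,V_{k-1})$ has negative mean under $\Qb$ and positive mean under $\Qb'$. The \emph{score} of a finite path is the sum of $f$ over all its windows of $k$ consecutive steps.

By Lemma~\ref{l:elliptic}, the first coordinate of the walk moves infinitely often. By \eqref{Mtgl}, it is a simple random walk when observed at its moves.

\smallskip\noindent\emph{Step 1: climbs.}
Let $M$ be a large constant. An \emph{$h$-climb} is a finite path from the origin with the following properties:
\begin{itemize}
\item its first coordinate lies in $[0,h-1]$ until the last point, where it equals $h$;
\item it stays in $B(Mh)$;
\item it has at least $h^2/M$ steps.
\end{itemize}
We claim that, for all $h\geq1$,
\begin{equation}\label{e:climb}
\Pb_*[\text{the walk begins with an $h$-climb}]\geq\frac1{4h}.
\end{equation}
Let $T$ be the first time the first coordinate equals $-1$ or $h$. It equals $h$ at time $T$ with probability $1/(h+1)$, and $\Eb N^1_T=h$. Lemma~\ref{l:elliptic} gives $c\sum_{j\geq0}\Pb[T>jm]\leq\Eb N^1_T+m$, so $\Eb T\leq Ch$. By optional stopping, the walk leaves $B(Mh)$ by time $T$ with probability at most $C/(M^2h)$.

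To reach level $h$ at a time $T<h^2/M$, the walk must reach level $\lfloor h/2\rfloor$ before level $-1$, and then travel a distance $h/2$ within $h^2/M$ steps. By \eqref{e:max}, this has probability at most $(2/h)(4/M)$. So \eqref{e:climb} holds for large $M$.

Every climb has nonnegative or nonpositive score. Let $\Bc_h$ be the event that the walk begins with an $h$-climb of nonnegative score. Replacing $f$ by $-f$ and exchanging $\Qb$ with $\Qb'$ if necessary, we may assume by \eqref{e:climb} that
\begin{equation}\label{e:logdensity}
\limsup_{n\to\infty}\frac1{\log n}\sum_{h\leq n}\Pb_*[\Bc_h]>0.
\end{equation}
From now on we work under $\Qb$.

\smallskip\noindent\emph{Step 2: room to climb.}
Let $\tau_h$ be the first time $t\geq0$ at which the first coordinate equals $h$. Let $\mathcal K:=\{x\in\R^d:x_1\geq1,\ |x|\leq M+2\}$, and define
\[G_h:=\{\tau_h\leq h^2,\ |X_{\tau_h}|\leq2h,\ X_t\notin h\mathcal K\text{ for all }t<0\}.\]
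We claim that $\liminf_h\Qb[G_h]>0$.

By the ergodic theorem, each $N^i_n/n$ converges a.s.\ to a constant, which is positive by Lemma~\ref{l:elliptic}. Apply Lemma~\ref{l:clt} conditionally on the past, and then use stationarity. We find that, for each integer $A$, the process $(h^{-1}X_{\lfloor h^2t\rfloor})_{-A\leq t\leq1}$ converges in law to a nondegenerate two-sided Brownian motion.

With positive probability, the first coordinate of this Brownian motion exceeds $1$ at some time in $(0,1)$ before the forward path leaves $B(2)$. Independently, the entire backward path avoids $\mathcal K$ with positive probability, because $d\geq3$. Let $c_2$ be the product of these probabilities. Both conditions are open when restricted to $[-A,1]$. So weak convergence and \eqref{e:oldpast} give
\[\liminf_{h\to\infty}\Qb[G_h]\geq c_2-C\big((M+2)^2/A\big)^{1/6},\]
which is positive for large $A$.

\smallskip\noindent\emph{Step 3: infinitely many climbs.}
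Let $E_h$ be the event that $G_h$ occurs and that $\Bc_h$ occurs for the path $(X_{\tau_h+t}-X_{\tau_h})_{t\geq0}$. The event $G_h$ is determined by time $\tau_h$. On $G_h$, every site that an $h$-climb from $X_{\tau_h}$ could use lies in $h\mathcal K$. Such a site was visited neither at negative times nor during $[0,\tau_h)$, so it is blank. Therefore
\[\Qb[E_h]=\Qb[G_h]\,\Pb_*[\Bc_h].\]
By Step 2 and \eqref{e:logdensity}, we have $\limsup_n\sum_{h\leq n}\Qb[E_h]/\log n>0$.

Let $h<h'$. On $E_h\cap E_{h'}$, the first coordinate rises by $\min(h,h'-h)$ after time $\tau_h$ before it drops below $h$. This is decided by time $\tau_{h'}$. After time $\tau_{h'}$, it rises by $h'$ before it drops below $h'$. By gambler's ruin,
\[\Qb[E_h]\leq\frac1h,\qquad\Qb[E_h\cap E_{h'}]\leq\frac1{h'\min(h,h'-h)}.\]
Hence $\sum_{h,h'\leq n}\Qb[E_h\cap E_{h'}]\leq C\log^2n$. Since $\sum_h\Qb[E_h]=\infty$, the Kochen--Stone lemma~\cite{KS} gives
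\[\Qb[E_h\text{ infinitely often}]\geq\limsup_{n\to\infty}\frac{\big(\sum_{h\leq n}\Qb[E_h]\big)^2}{\sum_{h,h'\leq n}\Qb[E_h\cap E_{h'}]}>0.\]

\smallskip\noindent\emph{Step 4: the contradiction.}
Let $-\alpha<0$ be the mean of $f$ under $\Qb$. By the ergodic theorem, a.s.
\[S_n:=\sum_{t=0}^{n-1}f(V_t,\ldots,V_{t+k-1})=-\alpha n+o(n).\]
On $E_h$, the climb has length $T\geq h^2/M\geq\tau_h/M$. Along the infinitely many $h$ from Step 3, its score is therefore
\[S_{\tau_h+T-k+1}-S_{\tau_h}=-\alpha T+o(T).\]
This is eventually negative, contrary to the definition of $E_h$.
\end{proof}

Uniqueness yields a law of averages that is uniform over sparse environments.

\begin{proposition}\label{p:average}
There are constants $\sigma_1,\ldots,\sigma_d>0$ such that, for each $i$,
\[\lim_{n\to\infty}\ \sup_\eta\Big|\frac1n\Eb_\eta N^i_n-\sigma_i\Big|=0,\]
where the supremum is over environments with at most $3n^{4/3}$ non-blank sites.
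\end{proposition}

\begin{proof}
For each $n$, take any such environment. Let $U$ be uniform on $\{0,\ldots,n-1\}$ and independent of the walk. Let $\Qb_n$ be the law of $(V_{U+t})_{t\in\Z}$, with the convention $V_t=e_1$ for $t<0$. By compactness the laws $\Qb_n$ have subsequential limits, and every such limit $\Qb$ is shift-invariant. We show that $\Qb$ is a stationary regime.

Lemma~\ref{l:past} gives $\Qb[X_t=0\text{ for some }-k'\leq t\leq-k]\leq Ck^{-1/6}$ for all $k'>k$. Letting $k'\to\infty$, we see that the origin has finitely many past visits a.s. Let $s_k$ be the state obtained from $*$ using only the exits from the origin at times $-k<t<0$. It is a function of finitely many steps, and $\Qb[s_k\neq\eta_0(0)]\leq Ck^{-1/6}$.

Now evaluate $s_k$ on the sequence $(V_{U+t})_t$. It equals the true state $\eta_U(X_U)$ unless $U<k$, or $X_U$ was initially non-blank, or $X_U$ was visited by time $U-k$. By Lemmas~\ref{l:abp} and~\ref{l:past}, these exceptions have total probability at most
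\[k/n+Cn^{4/9-1/2}+Ck^{-1/6}.\]
Hence, if $F$ is a function of finitely many past steps with $|F|\leq1$, then
\[\big|\Eb_{\Qb}\big[F\cdot\big(\mathbf 1\{V_0=e\}-p(\eta_0(0),e)\big)\big]\big|\leq Ck^{-1/6}.\]
Letting $k\to\infty$ proves \eqref{e:regime}.

By Proposition~\ref{p:unique}, the laws $\Qb_n$ converge to the same $\Qb$ for every choice of the environments. Since $\Qb_n[V_0=\pm e_i]=\frac1n\Eb_\eta N^i_n$, the proposition holds with $\sigma_i:=\Qb[V_0=\pm e_i]$. These constants are positive by Lemma~\ref{l:elliptic}.
\end{proof}

\section{Functional CLT and transience in higher dimensions}\label{s:high}

The remaining results of \S\ref{s:intro} follow from this statement about general rules.

\begin{theorem}\label{t:high}
Let $d\geq3$, and assume \eqref{Mtgl} and \eqref{Irr}. Then $\Pb_*$-a.s.,
\[\frac{N^i_n}n\to\sigma_i\quad\text{for every }i,\qquad\text{and}\qquad|X_n|=n^{1/2+o(1)}.\]
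\end{theorem}

\begin{proof}
Cut time into blocks of length $\ell:=\lceil n^{3/4}\rceil$. Up to time $3n$ there are at most $3\ell^{4/3}$ non-blank sites. By Proposition~\ref{p:average}, the increment of $N^i$ over any block starting by then has conditional mean $\ell(\sigma_i+o(1))$, uniformly in the past. For fixed $\epsilon>0$ and large $n$, Azuma's inequality gives
\[\Pb_*\big[|N^i_n-\sigma_in|>\epsilon n\big]\leq2\exp(-c\epsilon^2n^{1/4}).\]
The first assertion follows from the Borel--Cantelli lemma.

The bound $|X_n|\leq n^{1/2+o(1)}$ follows from \eqref{e:max}. For the lower bound, fix $\alpha\in(\frac38,\frac12)$, and put $r:=n^\alpha$, $\Sigma:=\diag(\sigma_i)$ and
\[f(x):=(r^2+x^\top\Sigma^{-1}x)^{-1/4}.\]
Differentiation gives
\[\sum_i\sigma_i\partial_i^2f\leq-\tfrac12\big(d-\tfrac52\big)f^5\leq-\tfrac14f^5,\qquad|\nabla^2f|\leq Cf^5,\qquad|\nabla^3f|\leq Cf^5/r.\]
Also $f(x+y)\leq C(1+|y|/r)^{1/2}f(x)$, because $f^{-2}$ is Lipschitz and at least $r$.

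The displacement over a block has conditional mean zero and covariance $\ell(\Sigma+o(1))$. By \eqref{e:max}, it has Gaussian tails on the scale $\sqrt\ell=o(r)$. So in Taylor's formula for $f$ at the starting point of the block, the third-order remainder has mean $O(\ell^{3/2}f^5/r)=o(\ell)f^5$. Thus, for large $n$ and $j\ell\leq3n$,
\begin{equation}\label{e:super}
\Eb_*\big[f(X_{(j+1)\ell})\mid\Fc_{j\ell}\big]\leq f(X_{j\ell})-\tfrac{\ell}{10}f(X_{j\ell})^5.
\end{equation}

Let $u_j:=\Eb_*f(X_{j\ell})$. Jensen's inequality gives $u_{j+1}\leq u_j-\frac\ell{10}u_j^5$, and hence $u_{j+1}^{-4}\geq u_j^{-4}+\frac25\ell$. So $u_{j_0}\leq Cn^{-1/4}$ for $j_0:=\lfloor n/\ell\rfloor$. By \eqref{e:super} and the maximal inequality for nonnegative supermartingales,
\[\Pb_*\big[\,|X_{j\ell}|\leq2r\text{ for some }j_0\leq j\leq2n/\ell\,\big]\leq Cr^{1/2}n^{-1/4}.\]
Using \eqref{e:max} within each block, we conclude that
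\[\Pb_*\Big[\min_{n\leq t\leq2n}|X_t|\leq n^\alpha\Big]\leq Cn^{\alpha/2-1/4}+Cn\exp(-cn^{2\alpha-3/4}).\]
This is summable along $n=2^k$. Apply the Borel--Cantelli lemma, and let $\alpha\uparrow\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}(ii), Theorem~\ref{t:polya}(ii) and Corollary~\ref{c:cookies}(ii)]
By Examples~\ref{x:rwlm} and~\ref{x:cookies}, the law of the walk averaged over the environment is $\Pb_*$ for a rule satisfying \eqref{Mtgl} and \eqref{Irr}. By Fubini's theorem, the conclusions of Theorem~\ref{t:high} hold a.s.\ in almost every fixed environment. This gives the rate of escape, and hence transience. The walk in a fixed environment also satisfies \eqref{Mtgl}, so Lemma~\ref{l:clt} gives the scaling limit with $\Sigma=\diag(\sigma_i)$.
\end{proof}

\section{Concluding remarks}\label{s:end}

Three questions are left open by our methods.

\subsection{} For $d\geq3$, our proof identifies $\Sigma$ only in the presence of symmetry. Does $\Sigma$ equal $\Gamma$ when the initial rotors have law $\mu$? The uniqueness argument also gives no rate of convergence.

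\subsection{} Does Theorem~\ref{t:clt}(ii) hold for every translation-invariant ergodic initial environment? Section~\ref{s:occupation} applies to all environments. Independence is needed in Step 3 of Proposition~\ref{p:unique}, where the law of a climb must not depend on the past.

\subsection{} The proof in \S\ref{s:scenery} uses the martingale hypothesis only through the symmetry of $\mu$ and the sublinear range. Which other elliptic mechanisms on $\Z^2$ have sublinear range from i.i.d.\ uniform rotors, and which of these are diffusive?

\begin{thebibliography}{CGLL21}

\bibitem[AHR23]{AHR} O.~Angel, M.~Holmes and A.~Ram\'irez, \emph{Balanced excited random walk in two dimensions}, Ann. Probab. 51 (2023).

\bibitem[BKS11]{BKS} I.~Benjamini, G.~Kozma and B.~Schapira, \emph{A balanced excited random walk}, C. R. Math. Acad. Sci. Paris 349 (2011).

\bibitem[BD14]{BD} N.~Berger and J.-D.~Deuschel, \emph{A quenched invariance principle for non-elliptic random walk in i.i.d.\ balanced random environment}, Probab. Theory Related Fields 158 (2014).

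\bibitem[BP26]{BP} A.~Bou-Rabee and Y.~Peres, \emph{Eulerian walkers on $\Z^2$ have range exponent $2/3$}, arXiv:2608.23545.

\bibitem[Cha23]{Cha} S.~H.~Chan, \emph{Recurrence of horizontal-vertical walks}, Ann. Inst. Henri Poincar\'e Probab. Stat. 59 (2023); arXiv:2012.10811.

\bibitem[CGLL21]{CGLL} S.~H.~Chan, L.~Greco, L.~Levine and P.~Li, \emph{Random walks with local memory}, J. Stat. Phys. 184 (2021); arXiv:1809.04710.

\bibitem[HP10]{HP} A.~E.~Holroyd and J.~Propp, \emph{Rotor walks and Markov chains}, Contemp. Math. 520 (2010).

\bibitem[HLSH18]{HLSH} W.~Huss, L.~Levine and E.~Sava-Huss, \emph{Interpolating between random walk and rotor walk}, Random Structures Algorithms 52 (2018).

\bibitem[KS64]{KS} S.~Kochen and C.~Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. 8 (1964).

\bibitem[KMP20]{KMP} E.~Kosygina, T.~Mountford and J.~Peterson, \emph{Convergence of random walks with Markovian cookie stacks to Brownian motion perturbed at extrema}, arXiv:2008.06766.

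\bibitem[KP17]{KP} E.~Kosygina and J.~Peterson, \emph{Excited random walks with Markovian cookie stacks}, Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017).

\bibitem[KT90]{KT} H.-J.~Kuo and N.~S.~Trudinger, \emph{Linear elliptic difference inequalities with random coefficients}, Math. Comp. 55 (1990).

\bibitem[Law82]{Law} G.~F.~Lawler, \emph{Weak convergence of a random walk in a random environment}, Comm. Math. Phys. 87 (1982).

\bibitem[LL10]{LL} G.~F.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem[Per96]{Per} Y.~Peres, \emph{Points of increase for random walks}, Israel J. Math. 95 (1996).

\bibitem[PPS13]{PPS} Y.~Peres, S.~Popov and P.~Sousi, \emph{On recurrence and transience of self-interacting random walks}, Bull. Braz. Math. Soc. 44 (2013).

\bibitem[PQ26]{PQ} Y.~Peres and S.~Qin, \emph{Transience of a balanced excited random walk with vertical motion on return visits}, arXiv:2611.41119.

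\bibitem[Qin26a]{QinA} S.~Qin, \emph{Recurrence and range of the balanced excited random walk $M(2,1,2)$}, arXiv:2609.30045.

\bibitem[Qin26b]{QinB} S.~Qin, \emph{Transience of overlapping balanced excited random walks in dimensions at least three}, arXiv:2611.41075.

\bibitem[RAS05]{RAS} F.~Rassoul-Agha and T.~Sepp\"al\"ainen, \emph{An almost sure invariance principle for random walks in a space-time random environment}, Probab. Theory Related Fields 133 (2005).

\bibitem[Roc70]{Roc} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem[SZ99]{SZ} A.-S.~Sznitman and M.~Zerner, \emph{A law of large numbers for random walks in random environment}, Ann. Probab. 27 (1999).

\end{thebibliography}
\end{document}
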